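\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\vartheta}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Lie}{Lie}
\allowdisplaybreaks

\title{Multiple Hypergeometric Series on Abelian Varieties:\\
No Jackson Summations beyond the Elliptic Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many hypergeometric identities have rational, trigonometric and elliptic versions. We ask whether this hierarchy continues with theta functions of higher genus, and give a negative answer for terminating series over a simplex of any dimension. In genus at least two, such series satisfy no linear recurrence with abelian coefficients. This excludes both summation formulas and hypergeometric matrix inversions. Under explicit non-degeneracy conditions we also exclude transformation formulas, and we show that a summable series on an arbitrary abelian variety comes, to leading order, from a single elliptic curve.
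\end{abstract}

\section{Introduction}

Hypergeometric identities tend to exist at three levels. Let $[x]$ denote $x$, $\sin x$ or Jacobi's odd theta function, and put
\[
[a]_k=[a][a+q]\dotsm[a+(k-1)q].
\]
In all three cases one has the multiple Jackson summation \cite[Theorem~5.1]{r}
\begin{gather}
\sum_{\substack{k_1,\dots,k_m\ge0\\ k_1+\dots+k_m=n}}\
\prod_{i<j}\frac{[z_i-z_j+(k_i-k_j)q]}{[z_i-z_j]}
\prod_{i=1}^m\frac{\prod_{j=1}^{m+1}[a_j+z_i]_{k_i}}
{[b+z_i]_{k_i}\prod_{j=1}^m[q+z_i-z_j]_{k_i}}
=\frac{\prod_{j=1}^{m+1}[b-a_j]_n}{[q]_n\prod_{i=1}^m[b+z_i]_n},\label{js}
\end{gather}
where $b=\sum_j a_j+\sum_i z_i$. It is associated with the root system $A_{m-1}$, and the elliptic case $m=2$ is the summation of Frenkel and Turaev \cite{ft}. Since the appearance of \cite{ft}, much effort has gone into lifting identities to the elliptic level. Warnaar \cite{w} did so for Krattenthaler's matrix inversion and for many quadratic, cubic and quartic sums. Rosengren and Schlosser \cite{rs} obtained multidimensional versions of these results. Transformations between sums of different dimension are given in \cite{kn,r2}. In this paper we ask whether there is a fourth level.

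The obvious candidate for $[x]$ is a Riemann theta function of genus $g\ge2$. This possibility was raised by Spiridonov \cite{s1,s2}. In \cite{s2} he used Fay's identity to lift a telescoping sum from \cite{w} to arbitrary Riemann surfaces. He also expressed the expectation that the elliptic theory, including Warnaar's matrix inversions, would generalize. The arguments in his sum do not form arithmetic progressions. To our knowledge, no higher genus summation comparable to \eqref{js}, with arguments in arithmetic progression, has been found.

That \eqref{js} should fail when copied verbatim is no surprise. The real question is whether a different summand, a larger number of summation variables, or constraints on the parameters such as those in Fay's identity could repair it. Failing that, one could hope for a recurrence of higher order, which always exists for proper ordinary and basic hypergeometric sums \cite{wz}. We consider all series
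\begin{gather}\label{gs}
S(n)=\sum_{\substack{k_1,\dots,k_m\ge0\\ k_1+\dots+k_m=n}}\frac{U(k_1,\dots,k_m)}{[q]_{k_1}\dotsm[q]_{k_m}},\qquad m\ge2,
\end{gather}
whose termwise ratios are abelian functions, and for which the termwise ratios of $U$ are finite and non-zero at $q=0$. The second condition says that the displayed factors, which make the series terminate, are the only ones that degenerate at $q=0$. There is no restriction on the number or the shape of the other factors.

Our main results are given in Section~\ref{ms}. Theorem~\ref{rt} states that, when $g\ge2$, no series \eqref{gs} satisfies a linear recurrence whose coefficients are abelian functions of $nq$ and $q$. This is a statement about the sums themselves, and does not refer to any method for proving identities. In Theorem~\ref{tt}, the base and the parameters need only vary along an analytic arc, so they may be subject to Fay-type constraints. We show that inequivalent non-degenerate series, and all their shifts, are linearly independent. In Theorem~\ref{et} we allow arbitrary abelian varieties, and show that a recurrence for a non-degenerate series forces the limiting termwise ratios to come from one elliptic curve. In Section~\ref{as} we apply these results to series on root systems, to matrix inversions and to elliptic series with independent bases.

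The underlying reason is geometric. As $q\to0$, the quotient $S(n-1)/S(n)$ is governed by a saddle point $(x_1,\dots,x_m)$, and it vanishes when all $x_i$ lie on the theta divisor $\Theta$. A recurrence would confine the corresponding values of $nq=x_1+\dots+x_m$ to a divisor. In genus one, $\Theta+\Theta$ is a point, but in higher genus it is the whole abelian variety. The sum only sees a curve of saddle points, and we use Ax's theorem \cite{ax} to show that this curve has a large enough Zariski closure.

We should say what is not covered. We do not treat unbalanced series, other summation ranges, exceptional fixed values of $q$, or series with further factors that degenerate at $q=0$, as in the quadratic and cubic companion identities of \cite{rs}. Our results also say nothing about constructions, such as that of \cite{s2}, in which arithmetic progressions are given up.

\section{Preliminaries}

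\subsection{Abelian varieties}

We refer to \cite{bl} for standard facts. Throughout, $V=\C^g$ and $A=V/\Lambda$ is an abelian variety. We identify functions on $A$ with periodic functions on $V$, and a neighbourhood of $0$ in $A$ with one in $V$. An \emph{abelian function} is a meromorphic function on an abelian variety. A \emph{unit} is a function that is holomorphic and non-zero at the origin.

For $s\in\C^m$, $\xi\in V$ and $x\in V^m$ we write
\[
s\xi=(s_1\xi,\dots,s_m\xi)\in V^m,\qquad |s|=\sum_i s_i,\qquad |x|=\sum_i x_i.
\]
The unit vectors in $\C^m$ are denoted $e_i$, and $\partial_\zeta$ is the derivative in the direction $\zeta$.

We call $v\in V$ \emph{generating} if it does not lie in the Lie algebra of a proper abelian subvariety. Equivalently, $\C v$ is Zariski dense in $A$. There are only countably many abelian subvarieties, so a very general vector is generating. A \emph{rational endomorphism} is a linear map $\alpha\colon V\to V$ that preserves $\Lambda\otimes\mathbb Q$. Its kernel and image are Lie algebras of abelian subvarieties. Hence, if $v$ is generating and $\alpha v=\lambda v$, then
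\begin{gather}\label{dich}
\alpha=0\ \text{ if }\lambda=0,\qquad \alpha\text{ is invertible if }\lambda\ne0.
\end{gather}

When $g\ge2$, we fix an irreducible ample divisor $\Theta\subset A$. The main example is the theta divisor of a Jacobian, or of any indecomposable principally polarized abelian variety. By a \emph{theta germ} we mean the germ at $0$ of $\Theta-e$, where $e$ is a smooth point of $\Theta$. Germs are always represented by small connected sets.

\begin{Lemma}\label{gl}
Let $\Theta_1$, $\Theta_2$ be theta germs and let $\alpha,\beta\in\mathrm{GL}(V)$.
\begin{enumerate}
\item[\rm(a)] $\Theta_1$ is not invariant under the translations along any line. In particular, its tangent hyperplane is not constant.
\item[\rm(b)] $\alpha\Theta_1+\beta\Theta_2$ has interior points.
\item[\rm(c)] If $\alpha\Theta_1=\Theta_2$, then $\alpha$ has finite order.
\end{enumerate}
\end{Lemma}

\begin{proof}
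An effective divisor is ample if and only if it is preserved by only finitely many translations. This gives (a). By (a), there are points of $\alpha\Theta_1$ and $\beta\Theta_2$ with different tangent hyperplanes. Addition is a submersion there, which gives (b).

For (c), let $\tilde\Theta$ be an irreducible component of the preimage of $\Theta$ in $V$, and $\Gamma$ the group of translations that preserve it. The image of $\Gamma$ in $A$ is finite. Moreover, $\Gamma$ contains the image in $\Lambda$ of the fundamental group of the smooth part of $\Theta$. That image has finite index, since $\Theta$ generates $A$. Thus $V/\Gamma$ is an abelian variety, and $\tilde\Theta/\Gamma$ is an ample divisor on it. By analytic continuation, $\alpha\tilde\Theta$ is a translate of $\tilde\Theta$. Hence $\alpha$ is an automorphism of a polarized abelian variety, and these form a finite group.
\end{proof}

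We also need the following theorem of Ax \cite{ax}, see also \cite[Theorem~3.8]{ki}.

\begin{Theorem}[Ax]\label{axt}
Let $B$ be an abelian variety and $\zeta\colon(\C,0)\to(\Lie B,0)$ a non-constant holomorphic germ, whose image does not lie in the Lie algebra of a proper abelian subvariety. Then the Zariski closure of the curve $(\zeta,\exp\zeta)$ in $\Lie B\times B$ has dimension at least $\dim B+1$.
\end{Theorem}

In particular, if $\zeta$ lies in a linear subspace of dimension $\mu$, then the Zariski closure of $\exp\zeta$ has codimension at most $\mu-1$ in $B$.

\subsection{Abelian hypergeometric series}

We define hypergeometric terms through their termwise ratios. A term is indexed by $k\in\mathbb Z_{\ge0}^m$, is extended by zero to other $k$, and satisfies
\begin{gather}\label{tr}
T(0)=1,\qquad T(k-e_i)=Y_i(kq)\,T(k),\qquad k\in\mathbb Z^m_{\ge0},\quad 1\le i\le m.
\end{gather}
We consider two settings. In the first one, $q$ is a free variable.

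\begin{Definition}\label{fd}
Let $g\ge2$, let $0$ be a smooth point of $\Theta$ and let $\ta$ be a local equation for $\Theta$ at $0$. A \emph{term with free base} is a solution of \eqref{tr}, where $Y_i(x)=Y_i(x;q)$ are abelian functions on $A^m\times A$ and
\[
Y_i(x;q)=\frac{\ta(x_i)}{\rho_i(x;q)}
\]
near the origin, with $\rho_i$ a unit.
\end{Definition}

These are the summands in \eqref{gs}, with $[x]=\ta(x)$. In the second setting, the base and the parameters depend on a single small variable $\ep$. Fix a holomorphic arc
\[
q=q(\ep)=\ep v+O(\ep^2),
\]
where $v$ is generating. Let $\cA_m$ be the ring of functions $f(x;\ep)$ that are meromorphic on the product of $A^m$ and some disc around $0$, and holomorphic at the origin. We write $f^0(x)=f(x;0)$, which is an abelian function.

\begin{Definition}\label{ad}
A \emph{term along the arc} is a solution of \eqref{tr}, where $Y_i\in\cA_m$ vanishes for $x_i=0$, and $Y_i^0(x)$ is a unit times $\ta_i(x_i)$, for some holomorphic germ $\ta_i$ with $\partial_v\ta_i(0)\ne0$. We call $\Theta_i=\{\ta_i=0\}$ the \emph{boundary germs} and
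\[
w_i=1/\partial_{e_iv}Y_i^0(0)
\]
the \emph{weights}. Two terms are \emph{equivalent} if, after a permutation of the indices, they have the same functions $Y_i^0$.
\end{Definition}

A \emph{series} along the arc is a sequence
\begin{gather}\label{ser}
S(n)=\sum_{|k|=n}P(kq;\ep)\,T(k),\qquad P\in\cA_m,
\end{gather}
of meromorphic germs in $\ep$. We call it \emph{pure} if $P=1$. The weights and boundary germs of $S$, and its equivalence class, are those of $T$.

Since $Y_i(kq;\ep)=\ep k_i/w_i+O(\ep^2)$, we have for a pure series
\begin{gather}\label{lim}
\ep^{|k|}T(k)=\prod_{i=1}^m\frac{w_i^{k_i}}{k_i!}+O(\ep),\qquad
\ep^nS(n)=\frac{|w|^n}{n!}+O(\ep).
\end{gather}
Note that $|w|=w_1+\dots+w_m$ is not an absolute value.

In both settings, the ratios satisfy
\begin{gather}\label{com}
Y_i(x-e_jq)\,Y_j(x)=Y_j(x-e_iq)\,Y_i(x).
\end{gather}
Indeed, this holds at the points $x=kq$ with all $k_l\ge1$, and they are Zariski dense in $A^m$ for very general $q$ or $\ep$.

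We call a system of functions $f_1,\dots,f_m$ on an open subset of $V^m$ \emph{symmetric} if
\begin{gather}\label{sym}
\partial_{e_j\xi}f_i=\partial_{e_i\xi}f_j\qquad\text{for all }i,\ j\text{ and all }\xi\in V.
\end{gather}
The following fact is an infinitesimal form of the Ore--Sato theorem.

\begin{Lemma}\label{sl}
For a term along an arc, the system $\log Y_i^0$ is symmetric.
\end{Lemma}

\begin{proof}
Consider the abelian function $K_\xi=\partial_{e_j\xi}\log Y_i^0-\partial_{e_i\xi}\log Y_j^0$. Expanding \eqref{com} to first order in $\ep$ gives $K_v=0$. Let $D$ be a prime divisor with local equation $f$, along which $Y_i^0$ and $Y_j^0$ have orders $a_i$ and $a_j$. Near a general point of $D$, the function $K_\xi-\partial_{u\xi}f/f$ is holomorphic, where $u=a_ie_j-a_je_i\in\mathbb Z^m$. Taking $\xi=v$, we see that $D$ is invariant under translation by $\C uv$, and hence by its Zariski closure $uA$. Thus, for every $\xi$, the function $K_\xi$ has no poles and is constant. Its mean value over $A^m$ is zero, since $\partial_\zeta Y/Y$ is the distributional derivative of the periodic function $\log(Y\bar Y)$.
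\end{proof}

\section{Linear relations for abelian hypergeometric series}\label{ms}

\subsection{Main results}

Our first theorem needs no condition on the weights.

\begin{Theorem}[no recurrences]\label{rt}
Let $g\ge2$ and $m\ge2$, let $T$ be a term with free base and let $S(n)=\sum_{|k|=n}T(k)$. If $c_0,\dots,c_d$ are abelian functions on $A\times A$ such that
\begin{gather}\label{rec}
\sum_{l=0}^dc_l(nq;q)\,S(n-l)=0
\end{gather}
for all large $n$, then $c_0=\dots=c_d=0$.
\end{Theorem}

The case $d=1$ excludes summation formulas. The case $d=0$ excludes orthogonality relations, and thereby matrix inversions.

\begin{Remark}
For very general fixed $q$, the numerical sequence $S(n)$ also satisfies no recurrence whose coefficients are abelian functions of $nq$. To see this, let $f_1,f_2,\dots$ be a linear basis for the coordinate ring of an affine neighbourhood of $0$ in $A$. After clearing denominators, any recurrence has coefficients in this ring. By Theorem~\ref{rt}, for each $J$ the sequences $(f_a(nq)S(n-l))_{n\ge J}$, $a,l\le J$, have a maximal minor that is a non-zero function of $q$. It suffices to avoid the zeros of these countably many minors and the poles of the entries.
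\end{Remark}

Our second theorem concerns relations between different series.

\begin{Theorem}[no transformations]\label{tt}
Let $g\ge2$ and let $S_1,\dots,S_J$ be pairwise inequivalent series along the same arc, none of them identically zero. Assume for each of them that $m\ge2$, that the boundary germs are theta germs, that $|w|\ne0$ and that $w_i/w_j$ is not a root of unity for $i\ne j$. If $c_{al}\in\cA_1$ and
\[
\sum_{a=1}^J\sum_{l=0}^dc_{al}(nq;\ep)\,S_a(n-l)=0
\]
for all large $n$, then all $c_{al}$ vanish.
\end{Theorem}

The series may have different dimensions. A prefactor whose termwise ratio is a unit in $\cA_1$ can be absorbed in the term, so such prefactors are also covered. Inequivalence is needed, since shifting a summation index gives relations between equivalent series.

In the third theorem, $A$ and the boundary germs are arbitrary.

\begin{Theorem}[reduction to an elliptic curve]\label{et}
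Let $S$ be a non-zero series along an arc, such that $m\ge2$, $|w|\ne0$ and the vector $wv$ is generating for $A^m$. Suppose that $\sum_lc_l(nq;\ep)S(n-l)=0$ for all large $n$, where $c_l\in\cA_1$ are not all zero. Then there is an abelian subvariety $H\subset A$ of codimension one, such that all boundary germs equal the germ of $H$, and all quotients $Y_i^0/Y_j^0$ are pulled back from $(A/H)^m$.
\end{Theorem}

The quotients $Y_i/Y_j$ are the ratios of neighbouring terms in the sum $\sum_{|k|=n}T(k)$. The conclusion is thus that they become elliptic functions as $q\to0$.

We develop the common tools in Sections~\ref{ls} and~\ref{cs}. We then prove Theorems~\ref{tt}, \ref{rt} and~\ref{et}, in that order.

\subsection{The limit $q\to0$}\label{ls}

Consider a term along an arc with $|w|\ne0$. Since $Y_i^0(sv)=s_i/w_i+O(s^2)$, the functions
\begin{gather}\label{coo}
|s|,\qquad Y_i^0(sv)-Y_m^0(sv),\quad 1\le i<m,
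\end{gather}
are local coordinates at $0\in\C^m$. Hence there is a unique holomorphic germ $\gamma\colon(\C,0)\to(\C^m,0)$ such that
\[
|\gamma(t)|=t,\qquad Y_1^0(\gamma(t)v)=\dots=Y_m^0(\gamma(t)v).
\]
We call $\gamma$ the \emph{saddle curve} and the common value $y(t)$ the \emph{limit ratio}. Clearly, $\gamma'(0)=w/|w|$ and $y'(0)=1/|w|$. We say that $y$ is \emph{algebraic} if
\begin{gather}\label{alg}
\sum_l c_l(tv)\,y(t)^l=0
\end{gather}
for finitely many abelian functions $c_l$ on $A$, holomorphic at $0$ and not all zero. Dividing by a power of $y$, we may then assume that $c_0\ne0$.

For $F\in\C[[t,\ep]]$ we write $F[n]=F(n\ep,\ep)$. Considering homogeneous components, we see that $F=0$ if $F[n]=0$ for infinitely many $n$. The next lemma is a formal version of the saddle point method. It is proved by the familiar device of reducing modulo summation by parts.

\begin{Lemma}\label{fl}
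Let $S$ be a pure series with $|w|\ne0$. For each $P\in\cA_m$ there is $\hat P\in\C[[t,\ep]]$ such that
\[
\sum_{|k|=n}P(kq;\ep)\,T(k)=\hat P[n]\,S(n),\quad n\ge0,\qquad \hat P(t,0)=P^0(\gamma(t)v).
\]
In particular, $S(n-1)=\hat Y[n]\,S(n)$, where $\hat Y(t,0)=y(t)$.
\end{Lemma}

\begin{proof}
Substituting $x=sq/\ep$, we map $\cA_m$ into $\C[[s,\ep]]$. Then $x=kq$ corresponds to $s=\ep k$. For $F\in\C[[s,\ep]]$, put
\[
\langle F\rangle_n=\frac1{S(n)}\sum_{|k|=n}F(\ep k,\ep)\,T(k),\qquad
D_iF=Y_i\cdot F(s-\ep e_i,\ep).
\]
By \eqref{lim}, $\langle F\rangle_n\in\C[[\ep]]$. By \eqref{tr},
\[
S(n)\langle D_iF\rangle_n=\sum_{|k|=n-1}F(\ep k,\ep)\,T(k),
\]
which does not depend on $i$. Modulo $\ep$, the operator $D_i$ is multiplication by $Y_i^0(sv)$. Since \eqref{coo} are coordinates, we can write
\[
F=F(\gamma(|s|),0)+\sum_{i<m}(D_i-D_m)\Phi_i+\ep F_1,\qquad \Phi_i,F_1\in\C[[s,\ep]].
\]
It follows that $\langle F\rangle_n=F(\gamma(n\ep),0)+\ep\langle F_1\rangle_n$. Starting from $F_0=P$ and iterating, we obtain $\hat P=\sum_{j\ge0}\ep^jF_j(\gamma(t),0)$. The last statement is the case $P=Y_1$.
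\end{proof}

\begin{Lemma}\label{il}
Let $S_1,\dots,S_J$ be pure series along the same arc, each with $|w|\ne0$, and let $y_1,\dots,y_J$ be their limit ratios.
\begin{enumerate}
\item[\rm(a)] If $y_1=y_2$, then $S_2(n)=F[n]S_1(n)$ for some $F\in\C[[t,\ep]]$.
\item[\rm(b)] Suppose that the $y_a$ are distinct, and that
\[
\sum_{a,l}c_{al}(nq;\ep)\,F_a[n-l]\,S_a(n-l)=0
\]
for all large $n$, where $c_{al}\in\cA_1$ and $0\ne F_a\in\C[[t,\ep]]$. Then, for each $a$, either $y_a$ is algebraic or $c_{al}=0$ for all $l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\hat Y_a$ be the series $\hat Y$ belonging to $S_a$. Since $\hat Y_a[0]=0$ and $y_a'(0)\ne0$, it is $t$ times an invertible series. If $y_1=y_2$, then $\hat Y_1/\hat Y_2=\exp(\ep\Phi)$ with $\Phi\in\C[[t,\ep]]$, and
\[
S_2(n)/S_1(n)=\exp\bigg(\ep\sum_{i=1}^n\Phi[i]\bigg).
\]
As $\ep\sum_{i=1}^n(i\ep)^j$ is a homogeneous polynomial of degree $j+1$ in $n\ep$ and $\ep$, this proves (a).

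The relation in (b) can be written $\sum_a\Phi_a[n]S_a(n)=0$, where
\[
\Phi_a=\sum_lc_{al}(tq/\ep;\ep)\,F_a(t-l\ep,\ep)\prod_{i=0}^{l-1}\hat Y_a(t-i\ep,\ep).
\]
Suppose that exactly $J'\geq 1$ of the $\Phi_a$ are non-zero, say the first ones. Replacing $n$ by $n-j$ for $0\le j<J'$, and using that $S_a(n)\ne0$, we find that
\[
\det_{1\le a\le J',\ 0\le j<J'}\bigg(\Phi_a(t-j\ep,\ep)\prod_{i=0}^{j-1}\hat Y_a(t-i\ep,\ep)\bigg)
\]
vanishes at $t=n\ep$ for large $n$, and hence identically. But its lowest coefficient in $\ep$ is the product of the lowest coefficients of the $\Phi_a$ and the Vandermonde determinant of the $y_a$. This is a contradiction, so all $\Phi_a$ vanish.

Now fix $a$ such that the $c_{al}$ are not all zero. Dividing by a power of $\ep$, we may assume that the $c_{al}^0$ are not all zero. The lowest power of $\ep$ in $\Phi_a=0$ then gives $\sum_lc^0_{al}(tv)y_a(t)^l=0$.
\end{proof}

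\subsection{The Zariski closure of the saddle curve}\label{cs}

We will apply the next lemma both to one saddle curve and to a pair of them.

\begin{Lemma}\label{cl}
Let $Y_1^0,\dots,Y_M^0$ be abelian functions on $A^M$ of the local form in Definition~$\ref{ad}$, with boundary germs $\Theta_i$. Let $\gamma\colon(\C,0)\to(\C^M,0)$ be a holomorphic germ with all $\gamma_i'(0)\ne0$, such that the $Y_i^0$ agree along $\gamma v$. Let $Z$ be the Zariski closure of $\gamma v$, and $B$ the smallest abelian subvariety of $A^M$ that contains it. Put
\[
L=\{s\in\C^M:\ sv\in\Lie B\},
\]
and choose a set of indices $I$ such that the projection $L\to\C^I$ is bijective.
\begin{enumerate}
\item[\rm(a)] As germs at the origin,
\[
Z\cap\{Y_1^0=0\}=B\cap(\Theta_1\times\dots\times\Theta_M)=\{x\in B:\ x_i\in\Theta_i\text{ for }i\in I\}.
\]
If $B=A^M$, then the germ of $Z$ is the smooth germ $\{Y_1^0=\dots=Y_M^0\}$.
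\item[\rm(b)] If all $\Theta_j$ are theta germs, then $\Lie B$ is parametrized by $(x_i)_{i\in I}\in V^I$ through equations
\[
x_j=\alpha_jx_{i(j)},\qquad 1\le j\le M.
\]
Here $i(j)\in I$, and $\alpha_j$ is a rational endomorphism such that $\alpha_j\Theta_{i(j)}=\Theta_j$. Moreover, $\alpha_jv=\lambda_jv$ and $\gamma_j=\lambda_j\gamma_{i(j)}$, with $\lambda_j$ a root of unity.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mu=\dim L$ and let $N$ denote the last set in (a). The differentials of $\ta_i(x_i)$, $i\in I$, are independent on $Lv$. Hence $N$ is smooth of codimension $\mu$ in $B$, and
\begin{gather}\label{dec}
\Lie B=Lv\oplus T_0N.
\end{gather}
The functions $Y_i^0$ agree on $Z$, so each set in (a) is contained in the next. By Theorem~\ref{axt}, $Z$ has codimension at most $\mu-1$ in $B$. The first set contains the origin, and therefore has codimension at most $\mu$ there. Thus the three germs coincide. If $B=A^M$, then $\mu=M$, and $Z$ lies in the smooth germ $\{Y^0_1=\dots=Y^0_M\}$ of codimension $M-1$. This proves (a).

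We turn to (b). The image of $\Lie B$ in $V^I$ contains all $e_iv$, and is the Lie algebra of an abelian subvariety. It is therefore all of $V^I$. In the same way, each coordinate $x_j$ maps $\Lie B$ onto $V$. It maps $Lv$ to $\C v$ and $T_0N$ into $T_0\Theta_j$, so by \eqref{dec} the map $x_j\colon N\to\Theta_j$ is a submersion. Suppose that $\zeta\in\Lie B$ and that $\zeta_i=0$ for $i\in I$. Then $N$ is invariant under translations along $\zeta$, so $\Theta_j$ is invariant under translations along $\zeta_j$. By Lemma~\ref{gl}(a), $\zeta=0$.

We have shown that $B\to A^I$ is an isogeny. Thus, on $\Lie B$,
\[
x_j=\sum_{i\in I}\alpha_{ji}x_i
\]
with rational endomorphisms $\alpha_{ji}$. Evaluating on $Lv$ shows that $v$ is an eigenvector of each $\alpha_{ji}$, so by \eqref{dich} each of them is zero or invertible. By (a), $\sum_i\alpha_{ji}\Theta_i\subset\Theta_j$. It follows from Lemma~\ref{gl}(b) that, for fixed $j$, at most one $\alpha_{ji}$ is non-zero. Exactly one is, since $\gamma_j\ne0$. It maps $\Theta_i$ onto $\Theta_j$, and has finite order by Lemma~\ref{gl}(c).
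\end{proof}

\begin{Corollary}\label{tc}
Consider a term along an arc, whose boundary germs are theta germs and for which $|w|\ne0$. Divide the weights into classes, two weights being in the same class if their quotient is a root of unity. If at least two classes have non-zero sum, then the limit ratio is not algebraic.
\end{Corollary}

\begin{proof}
Suppose that \eqref{alg} holds with $c_0\ne0$, and apply Lemma~\ref{cl} to the saddle curve. The abelian function $\sum_lc_l(|x|)Y_1^0(x)^l$ vanishes on $Z$, so $c_0(|x|)$ vanishes on $Z\cap\{Y^0_1=0\}$. On $\Lie B$ we have $|x|=\sum_{i\in I}\beta_ix_i$, where
\[
\beta_i=\sum_{j:\,i(j)=i}\alpha_j,\qquad \beta_iv=\bigg(\frac1{w_i}\sum_{j:\,i(j)=i}w_j\bigg)v.
\]
Thus $c_0$ vanishes on $\sum_i\beta_i\Theta_i$. Each class is a union of fibres of $j\mapsto i(j)$. By the hypothesis and \eqref{dich}, at least two of the $\beta_i$ are invertible. Lemma~\ref{gl}(b) now gives $c_0=0$, a contradiction.
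\end{proof}

\subsection{Transformation formulas}

We will deduce Theorem~\ref{tt} from the fact that the single function $y(t)$ determines all the limiting termwise ratios.

\begin{Lemma}\label{ul}
Let $T$ and $\tilde T$ be terms whose boundary germs and weights are as in Theorem~$\ref{tt}$. If they have the same limit ratio, then they are equivalent.
\end{Lemma}

\begin{proof}
Since $y=\tilde y$, we can apply Lemma~\ref{cl} to the curve $(\gamma,\tilde\gamma)$ and the functions $Y_i^0(x)$, $\tilde Y_j^0(\tilde x)$ on $A^{m+\tilde m}$. By the hypothesis on the weights, each fibre of the map $j\mapsto i(j)$ contains at most one index of $T$ and at most one index of $\tilde T$. The relation $|x|=|\tilde x|$ holds along the curve, and hence on $B$. Comparing the coefficients of the free coordinates, we see that each fibre consists of exactly one index of each kind, and that the two coordinates are equal on $B$. After a permutation we thus have $m=\tilde m$, $\gamma=\tilde\gamma$ and $\Theta_i=\tilde\Theta_i$.

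Next we apply Lemma~\ref{cl} to $\gamma$ alone. By part (b), $B=A^m$. Hence $Z$ is the smooth germ $\{Y_1^0=\dots=Y_m^0\}$, and $Y_i^0=\tilde Y_i^0$ on $Z$. The functions $f_i=\log\big(Y_i^0/\tilde Y_i^0\big)$ are holomorphic at the origin and vanish on $Z$. By Lemma~\ref{sl}, they form a symmetric system.

We claim that $df_i=0$ at all points of $Z$, for any holomorphic symmetric system that vanishes on $Z$. At a point of $Z$ we have $df_i=\sum_l\mu_{il}\,dY_l^0$, where
\begin{gather}\label{lin}
\sum_l\mu_{il}=0,\qquad \sum_l\mu_{il}\,\partial_{e_j\xi}Y_l^0=\sum_l\mu_{jl}\,\partial_{e_i\xi}Y_l^0,\qquad \xi\in V.
\end{gather}
At a point $z\in\Theta_1\times\dots\times\Theta_m$, the differential $dY_l^0$ is a linear form $\omega_l$ in the $l$th variable, with kernel $T_{z_l}\Theta_l$. By Lemma~\ref{gl}(a), we can choose $z$ so that no two of the $\omega_l$ are proportional. The second equation in \eqref{lin} then reads $\mu_{ij}\omega_j=\mu_{ji}\omega_i$. It gives $\mu_{ij}=0$ for $i\ne j$, and the first equation gives $\mu_{ii}=0$. Thus \eqref{lin} has only the trivial solution at $z$, and hence at all nearby points of $Z$. The claim follows by analytic continuation.

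By the claim, for each $\zeta\in V^m$ the functions $\partial_\zeta f_i$ again form a symmetric system that vanishes on $Z$. By induction, all derivatives of $f_i$ vanish at the origin, so $Y_i^0=\tilde Y_i^0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tt}$]
By Lemma~\ref{fl}, each $S_a(n)$ is a pure series times $F_a[n]$, with $F_a\ne0$. The limit ratios are distinct by Lemma~\ref{ul}, and none of them is algebraic by Corollary~\ref{tc}. The result follows from Lemma~\ref{il}(b).
\end{proof}

\subsection{Recurrences with free base}

Theorem~\ref{rt} includes cases, such as $|w|=0$, in which the argument above does not apply. We handle them by taking residues in $q$. This produces new series that satisfy the same recurrence but have generic weights. Following the first appearance of a pole is a standard idea in symbolic summation, compare~\cite{ab}.

\begin{proof}[Proof of Theorem~$\ref{rt}$]
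Suppose that \eqref{rec} holds with the $c_l$ not all zero. Clearing denominators, we may assume that they are holomorphic at the origin.

For $1\le a\le m$, let $T_a(k;z,q)$, $k\in\mathbb Z^m_{\geq 0}$, be defined by $T_a(0)=1$ and
\[
T_a(k-e_i)=Y_i(e_az+kq;q)\,T_a(k),\qquad k_i\ge1.
\]
This is consistent by \eqref{com}. Put $S_a(\nu)=\sum_{|k|=\nu}T_a(k)$, which is zero for $\nu<0$, and
\[
M_a(\nu;z,q)=\sum_lc_l(z+\nu q;q)\,S_a(\nu-l;z,q).
\]
These are abelian functions on $A\times A$. Near the origin, their denominators are products of the factors $\ta(iq)$ and $\ta(z+iq)$ with $1\le i\le\nu$. In particular, they restrict to elements of the function field $K$ of $\Theta\times A$.

We first compute residues. By Lemma~\ref{gl}(c), the smooth germs $\Delta_j=\{q:\ta(jq)=0\}$, $j\ge1$, are distinct. Let $|k|<2j$. If all $k_i<j$, then $T(k)$ has no pole along $\Delta_j$. Otherwise $k=je_a+\kappa$ for a unique $a$, with $\kappa\ge0$, and
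\[
T(k)=\frac{U_{aj}(q)}{\ta(q)\ta(2q)\dotsm\ta(jq)}\,T_a(\kappa;jq,q),
\]
where $U_{aj}$ is a unit with $U_{aj}(0)=\rho_a(0;0)^j$. We take $n=j+\nu$ in \eqref{rec}, multiply by $\ta(q)\dotsm\ta(jq)$ and restrict to $\Delta_j$. For large $j$, this gives
\begin{gather}\label{res}
\sum_{a=1}^mU_{aj}(q)\,M_a(\nu;jq,q)=0,\qquad q\in\Delta_j,\quad 0\le\nu<j.
\end{gather}

Next, we show that for each non-empty $G\subset\{1,\dots,m\}$ there is $u^G\in K^m$ such that
\begin{gather}\label{ug}
\sum_{a=1}^mu_a^GM_a(\nu)=0\quad\text{for all }\nu\ge0,\qquad \sum_{a\in G}u_a^G\ne0.
\end{gather}
If not, the indicator vector $1_G$ lies in the span of the vectors $M(\nu)\in K^m$. We can then write $b\,1_G=\sum_\nu b_\nu M(\nu)$, where the sum is finite, $b,b_\nu\in K$ are holomorphic at the origin and $b\ne0$. By \eqref{res},
\[
b(jq,q)\sum_{a\in G}U_{aj}(q)=0,\qquad q\in\Delta_j,
\]
for large $j$. The power sum $\sum_{a\in G}\rho_a(0;0)^j$ is non-zero for infinitely many $j$. For these $j$ we have $b(z,z/j)=0$, and by analytic continuation this holds for $z$ in a fixed neighbourhood of $0$ in $\Theta$. Hence $b(z,\tau z)=0$ for all small $\tau$, and $b(z,\cdot\,)=0$ whenever $z$ is generating. By Lemma~\ref{gl}(a), the germ of $\Theta$ lies in no proper linear subspace, so such $z$ are dense. Thus $b=0$, a contradiction. This proves \eqref{ug}. We may assume that all $u_a^G$ are holomorphic at the origin.

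We now specialize $z$ and $q$. There is an index $a_0$ such that $\sum_{i\ne a_0}\rho_i(0;0)\ne0$. Indeed, otherwise all $\rho_i(0;0)$ would be equal to a number $\rho$ with $(m-1)\rho=0$. Fix a general point $z\in\Theta$ close to $0$, so that
\[
T_z\Theta\ne T_0\Theta,\qquad \sum_{i\ne a_0}\rho_i(e_{a_0}z;0)\ne0,\qquad \sum_{a\in G}u_a^G(z,\cdot\,)\ne0\quad\text{for all }G.
\]
Let $q=\ep v$, with $v$ very general. Then each $S_a$ is a pure series along this arc, whose boundary germs are theta germs. Its weights are
\[
w_a=\frac{\rho_a(e_az;0)}{\partial_v\ta(z)},\qquad w_i=\frac{\rho_i(e_az;0)}{\partial_v\ta(0)},\quad i\ne a.
\]
The quotient $\partial_v\ta(0)/\partial_v\ta(z)$ is a non-constant function of $v$. Hence, for every $a$, we have $|w|\ne0$, and $w_a/w_i$ is not a root of unity for $i\ne a$. When $a=a_0$, the remaining weights have non-zero sum, so Corollary~\ref{tc} applies. The set
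\[
G=\{a:\ \text{the limit ratio of $S_a$ is not algebraic}\}
\]
is therefore non-empty.

By \eqref{ug}, the sequence $\sum_au_a^G(z,\ep v)S_a(\nu)$ satisfies a recurrence with coefficients $c_l(z+\nu q;\ep v)$. These are not all zero, since $v$ is generating. Using Lemma~\ref{il}(a), we collect the series with the same limit ratio. By Lemma~\ref{il}(b), each group whose limit ratio is not algebraic sums to zero. Thus $\sum_{a\in G}u_a^G(z,\ep v)S_a(\nu)=0$ for all $\nu\ge0$. Taking $\nu=0$ gives $\sum_{a\in G}u^G_a(z,\ep v)=0$. Since $v$ is generating, this contradicts the choice of $z$.
\end{proof}

\subsection{General abelian varieties}

\begin{proof}[Proof of Theorem~$\ref{et}$]
By Lemmas~\ref{fl} and~\ref{il}(b), the limit ratio satisfies \eqref{alg}, with $c_0\ne0$. We apply Lemma~\ref{cl}(a) to the saddle curve. Since $wv$ is generating, $B=A^m$. Thus $Z=\{Y_1^0=\dots=Y_m^0\}$ near the origin, and
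\begin{gather}\label{zr}
\sum_lc_l(|x|)\,Y_1^0(x)^l=0,\qquad x\in Z.
\end{gather}
In particular, $c_0$ vanishes on $\Theta_1+\dots+\Theta_m$, so the addition map on $\prod_i\Theta_i$ is nowhere a submersion. Hence all the $\Theta_i$ are germs of one hyperplane $\mathfrak h$. The component through the origin of the zero divisor of $Y_1^0$ is then invariant under $e_1\mathfrak h$, and so under its Zariski closure. It follows that $\mathfrak h=\Lie H$, where $H$ is an abelian subvariety of codimension one.

Write $x=sv+\eta$, with $s\in\C^m$ and $\eta\in\mathfrak h^m$. Then $Y_i^0=s_i/\rho_i$, with $\rho_i$ a unit. The Taylor coefficients of $1/\rho_i$ with respect to $s$ are multiples of derivatives of $Y_i^0$, so they are abelian functions of $\eta\in H^m$. We must show that each function $h=\log(\rho_i/\rho_j)$ is independent of $\eta$.

Using $t=|s|$ and $\eta$ as coordinates, we can describe $Z$ as a graph
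\[
s=s(t,\eta)=t\,p(\eta)+O(t^2),\qquad p_i(\eta)=\frac{\rho_i(\eta)}{\rho_1(\eta)+\dots+\rho_m(\eta)}.
\]
We claim that, on $Z$,
\begin{gather}\label{ch}
\partial_{u\xi}h=0,\qquad u=\partial s/\partial t,\quad \xi\in\mathfrak h.
\end{gather}
The map $x\mapsto|x|$ is a submersion from $Z$ to $V$, and by \eqref{zr} the function $Y_1^0$ is constant on its fibres. Thus $Y_i^0=\phi(|x|)$ on $Z$, with $\phi$ holomorphic. Near a point of $Z$ with $t\ne0$, the functions $f_i=\log\big(Y_i^0/\phi(|x|)\big)$ vanish on $Z$, and by Lemma~\ref{sl} they form a symmetric system. Since $Z$ has codimension $m-1$, there is a vector $u\ne0$ with $\sum_iu_i\,df_i=0$ at this point. By \eqref{sym}, this means that $\partial_{u\xi}f_j=0$ for all $j$ and all $\xi\in V$. The case $\xi=v$ shows that $uv$ is tangent to $Z$, so $u$ is proportional to $\partial s/\partial t$. The case $\xi\in\mathfrak h$ then gives \eqref{ch}, which extends to $t=0$ by continuity.

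By Poincar\'e's reducibility theorem, there is a surjective homomorphism $A\to H$. From now on, let $\xi$ be the image of $v$. As $p(0)=w/|w|$, the vector $p(0)\xi$ is generating for $H^m$. We expand
\[
h=\sum_{l\ge0}h_l(s,\eta),\qquad h_l(s,\eta)=\frac1{l!}\big(\partial_{sv}^lh\big)(\eta),
\]
and prove by induction on $l$ that $h_l$ is independent of $\eta$.

For $t=0$, \eqref{ch} says that all $\rho_i/\rho_j$, and hence $p$, are constant along the integral curves of the vector field $p(\eta)\xi$ on $\mathfrak h^m$. The integral curve through the origin is therefore the line spanned by $p(0)\xi$. Since this line is Zariski dense in $H^m$, the abelian functions $\rho_i/\rho_j$ are constant on $H^m$. Thus $h_0$ and $p$ are constant.

Let $l\ge1$ and assume that $h_0,\dots,h_{l-1}$ are independent of $\eta$. The coefficient of $t^l$ in \eqref{ch} gives
\begin{gather}\label{co}
\partial_{p\xi}\,\partial_{pv}^l\,h=0\qquad\text{on }\mathfrak h^m.
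\end{gather}
The system $\log\rho_i=\log s_i-\log Y_i^0$ is symmetric. Hence, for $a,b,c\in\C^m$, the expression $\partial_{a\xi}\partial_{bv}\sum_ic_i\log\rho_i$ is unchanged when $c$ is interchanged with $a$ or with $b$. It is then also symmetric in $a$ and $b$, so
\[
\partial_{a\xi}\partial_{bv}h=\partial_{b\xi}\partial_{av}h.
\]
Applying $\partial_{s\xi}^l$ to \eqref{co} and using this identity $l$ times, we obtain $\partial_{p\xi}^{l+1}h_l(s,\eta)=0$. For fixed $s$, the abelian function $h_l(s,\cdot\,)$ is thus a polynomial in $\tau$ along the line $\tau p\xi$. Since $H^m$ is compact, the line returns arbitrarily close to the origin for arbitrarily large $\tau$, and there $h_l(s,\cdot\,)$ is bounded. So the polynomial is constant. As the line is Zariski dense, $h_l$ is independent of $\eta$.
\end{proof}

\section{Applications}\label{as}

\subsection{Overview}

Let $[x]$ be a Riemann theta function with a non-singular odd characteristic, on an indecomposable principally polarized abelian variety $V/\Lambda$ of dimension $g\ge2$. For $\lambda\in\Lambda$,
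\[
[x+\lambda]=\pm\exp\big(\beta(\lambda,x+\lambda/2)\big)[x],
\]
where $\beta$ is additive in the first variable and linear in the second. Consider a product $\prod_j[L_j]^{\pm1}$, where the $L_j$ are integer linear combinations of vector variables. If the formal quadratic form $\sum_j\pm L_j^2$ does not involve a certain variable, then the product is $2\Lambda$-periodic in that variable. This balancing condition does not depend on the genus.

We are free to replace $\Lambda$ by a sublattice of finite index, and $\Theta$ by a component of its preimage. For this reason, rational coefficients can also be allowed. The results of Section~\ref{ms} therefore apply to series with several commensurable bases, such as quadratic, cubic and quartic series. A summation over a hyper-rectangle $0\le k_i\le n_i$ specializes to one with $m=2$ when all but one of the $n_i$ are zero.

\subsection{$A_r$ series}

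Let $z\in V^m$, $b\in V^{m'}$ and $a\in V^{m+m'}$ satisfy $|b|=|a|+|z|$, and put
\[
S_{z,a,b}(n)=C(n)\sum_{|k|=n}\prod_{i<j}\frac{[z_i-z_j+(k_i-k_j)q]}{[z_i-z_j]}
\prod_{i=1}^m\frac{\prod_{j=1}^{m+m'}[a_j+z_i]_{k_i}}
{\prod_{j=1}^{m'}[b_j+z_i]_{k_i}\prod_{j=1}^m[q+z_i-z_j]_{k_i}}.
\]
Here
\[
C(n)=\frac{[c+nq]}{[c]}\bigg(\frac{[c+q]}{[2c+q]}\bigg)^n,\qquad [c][2c]\ne0,
\]
is a normalizing factor. In genus one, the case $m'=1$ is evaluated by \eqref{js}. More generally, one then has the elliptic Kajihara transformation $S_{z,a,b}=S_{b,-a,z}$ \cite{kn,r2}.

\begin{Corollary}
Let $g\ge2$ and $m\ge2$. If none of $[a_j+z_i]$, $[b_j+z_i]$ and $[z_i-z_j]$ $(i\ne j$ in the last case$)$ vanishes, then $S_{z,a,b}$ satisfies no non-trivial recurrence \eqref{rec}. If also $m'\ge2$, and the parameters and $v$ are very general, then the shifts of $S_{z,a,b}$ and $S_{b,-a,z}$ along the arc $q=\ep v$ are linearly independent over $\cA_1$.
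\end{Corollary}

\begin{proof}
With $u_i=z_i+x_i$, the termwise ratios are
\[
Y_i=\frac{[c+|x|-q][2c+q]}{[c+|x|][c+q]}\prod_{j\ne i}\frac{[u_i-u_j-q]}{[u_i-u_j]}\,
\frac{\prod_j[b_j+u_i-q]\prod_j[u_i-z_j]}{\prod_j[a_j+u_i-q]}.
\]
Up to terms free of $x$ and $q$, the first fraction contributes $q^2-2q|x|$ to the quadratic form, and the other factors contribute $2q|x|-q^2$. Hence $Y_i$ is an abelian function of $(x,q)$. It is $[x_i]$ times a unit, so Theorem~\ref{rt} applies. The weights are
\[
w_i=\frac1{\partial_v[0]}\,\frac{\prod_j[a_j+z_i]}{\prod_j[b_j+z_i]\prod_{j\ne i}[z_i-z_j]}.
\]
Only $w_1$ has a pole along $[b_1+z_1]=0$, so generically $|w|\ne0$. Among the weights of the two series, only $w_i$ vanishes along $[a_1+z_i]=0$. Hence $w_i/w_j$ is non-constant for $i\neq j$, and the two series are generically inequivalent. The same conditions hold for the second series by symmetry, and Theorem~\ref{tt} applies.
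\end{proof}

\subsection{Matrix inversions}

If $(f_{nk})$ and $(g_{kl})$ are mutually inverse lower-triangular matrices indexed by $\mathbb Z^r$, then
\[
\sum_{k_1+k_2=n}f_{ne_1,k_1e_1}\,g_{k_1e_1,0}=0,\qquad n\ge1.
\]
For the elliptic inversions in \cite[Section~3.2]{rs}, this is a sum of the shape \eqref{gs}, up to a factor that depends only on $n$. The case $d=0$ of Theorem~\ref{rt} shows that this does not happen in higher genus.

\begin{Corollary}
In genus at least two, there are no mutually inverse lower-triangular matrices, of any dimension, such that $f_{(k_1+k_2)e_1,k_1e_1}\,g_{k_1e_1,0}$ is a term with free base times a nowhere vanishing function of $k_1+k_2$.
\end{Corollary}

\subsection{Elliptic series with independent bases}

Finally, Theorem~\ref{et} has consequences in genus one. Let $E$ be an elliptic curve, $A=E\times E$ and $q=\ep(1,\sigma)$. Let $T$ be the product of a term on $E$ with base $\ep$ and $m\ge2$, and a factor
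\[
\prod_j\prod_{i=0}^{k_1-1}\frac{[a_j+i\sigma\ep]}{[b_j+i\sigma\ep]},\qquad \sum_ja_j=\sum_jb_j.
\]
Here $[x]$ is the odd theta function of $E$, and we assume that $\prod_j[a_j+x]/[b_j+x]$ is a non-constant unit. Suppose that $|w|\ne0$, and that the $2m$ numbers $w_i$, $\sigma w_i$ are linearly independent over $\operatorname{End}(E)\otimes\mathbb Q$. Then $wv$ is generating. The boundary germs force $H=\{0\}\times E$, but $Y_1^0/Y_2^0$ is not invariant under $H^m$. Hence no non-zero series \eqref{ser} with this term satisfies a recurrence with coefficients in $\cA_1$.

This agrees with the identities in the literature. The quadratic, cubic and quartic summations of \cite{rs,w} have commensurable bases, so they live on a single elliptic curve. The summations with independent bases in \cite{gs} are obtained by indefinite summation.

\end{document}
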